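\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,longtable}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\vto}{\stackrel{v}{\rightharpoonup}}

\begin{document}

\title{The boundary layer of repelling particles at a barrier\\ in the full intermediate scaling regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
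\maketitle

\begin{abstract}
We study $n+1$ repelling particles on a half-line which an external field presses against a barrier. The interaction range is $1/\gamma_n$. Van Meurs proved that a continuum profile describes the particles next to the barrier if $\gamma_n$ grows more slowly than a certain threshold below $\sqrt n$. We prove first-order $\Gamma$-convergence, and convergence of minimizers to this profile, for all $1\ll\gamma_n\ll n$. The interaction potential need not be convex and need not have a first moment, and its singularity only has to be integrable. For convex potentials we also compute the profile and the boundary-layer energy, identify the term in the energy which diverges beyond the earlier threshold, and show that this threshold is sharp if the term is not subtracted.
\end{abstract}

\noindent keywords: discrete-to-continuum; boundary layers; $\Gamma$-development; Wiener--Hopf equation.

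\noindent\textbf{MSC}: 74Q05, 49J45, 82C22, 45E10.

\section{Introduction}

The continuum limit of a particle system gives the macroscopic density of its minimizers, but ignores structures which involve a vanishing fraction of the particles. One such structure is the boundary layer at an obstacle. For pile-ups of dislocation walls it was predicted by formal asymptotics in \cite{Hall11}, derived from a continuum model in \cite{GMPS}, and derived from the particle system for a restricted range of parameters in \cite{vM}. The purpose of this paper is to remove that restriction.

\paragraph{Setting}
Let $\Omega=[0,\infty)$ and $\Omega_n=\{\bx\in\R^{n+1}:0=x_0<x_1<\dots<x_n\}$. The energy of $\bx\in\Omega_n$ is
\[
 E_n(\bx)=\frac1{n^2}\sum_{0\le j<i\le n}\gamma_nV\big(\gamma_n(x_i-x_j)\big)+\frac1n\sum_{i=0}^nU(x_i).
\]
The confining potential $U$ is continuous and coercive. The interaction potential $V$ is even, continuous and non-increasing on $(0,\infty)$, with $\int_\R V=1$ and positive Fourier transform $v$; see Section~\ref{s:UV}. Dislocation walls correspond to $U(x)=x$ and to a multiple of $x\coth x-\log|2\sinh x|$ for $V$. Throughout the paper,
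\begin{equation}\label{regime}
 \gamma_n\to\infty\quad\text{and}\quad\e_n:=\gamma_n/n\to0 .
\end{equation}
Among the scaling regimes classified in \cite{GPPS}, this is the one in which the limit energy is $E(\rho)=\int_\Omega(\frac12\rho^2+U\rho)$. Its minimizer over probability densities is $\rho_*=[C_U-U]^+$, where $C_U$ is fixed by $\int_\Omega\rho_*=1$. We write $\rho_0=\rho_*(0)$.

\paragraph{The results of \cite{GMPS} and \cite{vM}}
The boundary layer has width $1/\gamma_n$. To resolve it, one associates with $\bx\in\Omega_n$ the measures
\begin{equation}\label{nun}
 \mu_n=\e_n\sum_{i=0}^n\delta_{\gamma_nx_i},\qquad\nu_n=\mu_n-\tilde\rho_*,\qquad\text{where }\tilde\rho_*(y)=\rho_*(y/\gamma_n).
\end{equation}
Let $\cA_n$ be the set of all such $\nu_n$. On $\cA_n$, set
\[
 F_n(\nu_n)=\gamma_n\big(E_n(\bx)-E^{\gamma_n}(\rho_*)\big),\qquad
 E^\gamma(\rho)=\frac12\iint\gamma V(\gamma(x-y))\rho(x)\rho(y)\,dx\,dy+\int U\rho .
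\]
We call a measure $\nu$ \emph{translation bounded} if $\|\nu\|:=\sup_x|\nu|([x,x+1])<\infty$. Let $\cL$ be the Lebesgue measure on $\Omega$, and let $\cA$ be the set of translation bounded $\nu$ on $\Omega$ with $\nu\ge-\rho_0\cL$. If $M_1:=\int_\R|x|V(x)\,dx$ is finite, the continuum boundary-layer energy on $\cA$ is
\[
 F(\nu)=\frac12Q(\nu)-\rho_0\int_\Omega g\,d\nu,\qquad
 Q(\nu)=\frac1{2\pi}\int_\R v\,|\widehat\nu|^2,\qquad g(x)=\int_x^\infty V ,
\]
with $Q(\nu)=\infty$ if $\widehat\nu\notin L^2_\loc$.

Garroni, van Meurs, Peletier and Scardia \cite{GMPS} obtained $F$ as the first-order $\Gamma$-limit of the continuum energy $E^\gamma$, and posed the discrete analogue as their ultimate goal. Van Meurs \cite[Thm.~1.1]{vM} proved that $F_n$ $\Gamma$-converges to $F$ if
\begin{equation}\label{old}
 \gamma_n\ll n^{\frac{1-a}{2-a}}\quad(0<a<1),\qquad\gamma_n\ll\sqrt{n/\log n}\quad(a=0).
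\end{equation}
Here $V$ is convex with $M_1<\infty$, satisfies further regularity conditions, and is bounded near $0$ by $C|x|^{-a}$, or by $C|\log|x||$ if $a=0$. The simulations in \cite{GMPS} indicate that the minimizer of $F$ is the right profile in the whole regime \eqref{regime}. The problem left open in \cite{vM} is to prove this by finding a divergent part of $F_n$ and establishing $\Gamma$-convergence of the remainder. To our knowledge, \eqref{old} has not been improved since.

\paragraph{First-order $\Gamma$-convergence in the full regime}
We first normalize the energy by its infimum:
\[
 G_n(\nu_n)=\gamma_n\Big(E_n(\bx)-\inf_{\Omega_n}E_n\Big)=F_n(\nu_n)-\inf_{\cA_n}F_n .
\]
The limit is built from the solution of an obstacle problem. We will show that there is exactly one translation bounded measure $m_*\ge0$ on $\Omega$ of locally finite energy such that
\begin{equation}\label{obst}
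 V*m_*\ge1\quad\text{quasi-everywhere on }\Omega,\qquad V*m_*=1\quad m_*\text{-a.e.}
\end{equation}
(the terminology is recalled in Section~\ref{s:not}). Set $\nu_*=\rho_0(m_*-\cL)$ and $\Lambda=\rho_0V*m_*+U(0)-C_U$. For $\nu\in\cA$ define
\begin{equation}\label{G}
 G(\nu)=\frac12Q(\nu-\nu_*)+\int_\Omega\Lambda\,d(\nu+\rho_0\cL),
\end{equation}
with $G(\nu)=\infty$ if the first term is infinite. Otherwise the second term lies in $[0,\infty]$; see Section~\ref{s:ground}. The unique minimizer of $G$ is $\nu_*$, and $G(\nu_*)=0$.

\begin{thm}\label{t}
Let $U$ and $V$ satisfy Assumptions~\ref{a:U} and~\ref{a:V}, and let $1\ll\gamma_n\ll n$.
\begin{enumerate}
\item Every sequence $\nu_n\in\cA_n$ with $\sup_nG_n(\nu_n)<\infty$ has a subsequence which converges vaguely to an element of $\cA$.
\item $G_n$ $\Gamma$-converges to $G$ in the vague topology. That is, for every $\nu\in\cA$, all sequences $\cA_n\ni\nu_n\vto\nu$ satisfy $\liminf G_n(\nu_n)\ge G(\nu)$, and one such sequence satisfies $\limsup G_n(\nu_n)\le G(\nu)$.
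\item If $M_1<\infty$, then $\nu_*$ minimizes $F$, and $G=\overline F-\min F$, where
\[
 \overline F(\nu)=F(\nu)+[U(0)-C_U]^+\,\nu(\Omega).
\]
\end{enumerate}
\end{thm}

The last term of $\overline F$ is read as $0$ if $U(0)\le C_U$, so that $\overline F=F$ whenever $\rho_0>0$. If $U(0)>C_U$, then $\nu\ge0$ on $\cA$, and this term is the cost of bringing mass from the bulk to the barrier. It is missing from the statement in the arXiv version of \cite{vM}, whose assumptions allow $U(0)>C_U$.

For minimizers, the convergence holds uniformly along the half-line. Hence the matched density $\tilde\rho_*+\nu_*$ proposed in \cite{GMPS} describes the whole pile-up on the scale of the interaction range.

\begin{cor}\label{c}
Under the assumptions of Theorem~\ref{t}, let $G_n(\nu_n)\to0$. Then, for all $\varphi\in C_c(\R)$,
\[
 \sup_{t\in\R}\bigg|\int\varphi(y-t)\,d(\nu_n-\nu_*)(y)\bigg|\to0\quad\text{as }n\to\infty.
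\]
\end{cor}

\paragraph{The divergent term}
For convex $V$ we can compute both $m_*$ and the constant which is subtracted in $G_n$. An equispaced lattice of density $\rho$ has energy density
\[
 e_n(\rho)=\e_n\rho\sum_{k=1}^\infty V\Big(\frac{k\e_n}\rho\Big),\qquad e_n(0)=0 .
\]
We define
\[
 \cE_n=\min\bigg\{\int_\Omega\big(e_n(\rho)+U\rho\big):\rho\ge0,\ \int_\Omega\rho=1\bigg\},\qquad
 \Delta_n=\gamma_n\big(E(\rho_*)-\cE_n\big),\qquad d_n=\int_0^{\e_n}V .
\]
We call $U$ \emph{piecewise monotone} if every bounded interval splits into finitely many intervals on which $U$ is monotone. This includes all convex and all real-analytic $U$.

\begin{thm}\label{t2}
In the setting of Theorem~\ref{t}, let $V$ be convex on $(0,\infty)$.
\begin{enumerate}
\item The profile solves $V*m_*=1$ a.e.\ on $\Omega$, and for $s>0$
\[
 \int_\Omega e^{-sy}\,dm_*(y)=\frac1s\exp\bigg(-\frac1\pi\int_0^\infty\frac{s\log v(\xi)}{s^2+\xi^2}\,d\xi\bigg).
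\]
The number $\ell:=-\frac1\pi\int_0^\infty\xi^{-2}\log v(\xi)\,d\xi$ is finite if and only if $M_1<\infty$. In that case $\min F=\rho_0^2\big(\frac14M_1-\frac12\ell\big)$.
\end{enumerate}
Assume in addition that $M_1<\infty$ and that $U$ is locally of bounded variation.
\begin{enumerate}[resume]
\item We have
\[
 \inf_{\Omega_n}E_n=\cE_n-\frac{\ell\rho_0^2}{2\gamma_n}+o\Big(\frac1{\gamma_n}\Big)+o(d_n).
\]
The term $o(d_n)$ can be omitted if $U$ is piecewise monotone.
\item We have $c\gamma_nd_n\le\Delta_n\le C\gamma_nd_n$ for large $n$. If $U$ is piecewise monotone, then $F_n+\Delta_n$ $\Gamma$-converges to $\overline F$ for all $1\ll\gamma_n\ll n$. For general $U$ the same holds if $\gamma_nd_n$ is bounded. The functionals $F_n$ themselves $\Gamma$-converge to $\overline F$ if and only if
\begin{equation}\label{sharp}
 \gamma_n\int_0^{\gamma_n/n}V\to0 .
\end{equation}
\end{enumerate}
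\end{thm}

If $V$ is comparable to $|x|^{-a}$ or to $|\log|x||$ near $0$, then \eqref{sharp} is equivalent to \eqref{old}. So the range in \cite{vM} is optimal for $F_n$, and $-\Delta_n$ is the divergent contribution asked for there. For dislocation walls, $\Delta_n$ is of order $\gamma_n^2n^{-1}\log(n/\gamma_n)$. A simple example for (i) is $V(x)=\frac12e^{-|x|}$, for which $m_*=\delta_0+\cL$ and $\ell=1$.

\paragraph{Discussion}
The proof in \cite{vM} compares the particles with $\rho_*$ on the whole pile-up, using a regularization of $V$ from \cite{KvM}. The discretization error is then about $d_n$ per unit length over a length $\gamma_n$, which leads to \eqref{old}. We instead compare two particle configurations which differ only in a window of fixed length and in a sparse random set of particles in the bulk. The bulk error cancels and never has to be computed. What remains is a continuum question: to bound $G$ by the energy which can be gained through compactly supported changes. Lemma~\ref{l:loc} settles this with no decay of $V$ beyond integrability.

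Several ingredients are known. Local modification of near-minimizers is a standard tool, used for instance for log gases in \cite{SS}. Lemma~\ref{l:loc} starts from the IMS localization formula \cite{CFKS}, and Lemma~\ref{l:Q} uses the continuity principle of potential theory \cite{Landkof}. In Section~\ref{s:cvx} we use P\'olya's decomposition of a convex function into triangles \cite{Polya}, and the cyclic quantile configurations of one-dimensional optimal transport with repulsive cost \cite{CDD}. The formula in Theorem~\ref{t2}(i) is of classical Wiener--Hopf type; the same expression gives the renewal function of a symmetric L\'evy process \cite{KMR}. The quantity $\cE_n$ is a local density approximation (cf.\ \cite{JLM}). A lattice energy is also subtracted in \cite{HHM}, which treats the neighbouring regime $\gamma_n\sim n$, where the boundary layer stays discrete.

Theorem~\ref{t} covers the whole regime \eqref{regime}, but it gives no rate of convergence. We compute $\inf E_n$ only for convex $V$, and we do not know whether $o(d_n)$ can be dropped from Theorem~\ref{t2}(ii) for every $U\in C^1$. Neither limitation affects the convergence of minimizers.

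\paragraph{Organization of the paper}
Sections~\ref{s:not} and~\ref{s:UV} contain the notation and the assumptions. Section~\ref{s:func} treats the continuum problem, and Section~\ref{s:disc} the particle system. Theorem~\ref{t} and Corollary~\ref{c} are proved in Section~\ref{s:pf}, and Theorem~\ref{t2} in Section~\ref{s:cvx}.

\section{Notation}\label{s:not}

\begin{longtable}{ll}
$\gamma$, $\e$ & short for $\gamma_n$ and $\e_n=\gamma_n/n$\\
$\widehat f$, $v$ & $\widehat f(\xi)=\int f(x)e^{-i\xi x}\,dx$; $v=\widehat V$\\
$\tilde\rho$, $U_\gamma$ & $\tilde\rho(y)=\rho(y/\gamma)$; $U_\gamma(y)=U(y/\gamma)$\\
$\gamma_\leftarrow\mu$ & the measure $A\mapsto\mu(\gamma A)/\gamma$\\
$\mu(\cdot+t)$ & the measure $A\mapsto\mu(A+t)$\\
$\vto$ & vague convergence, i.e.\ against $C_c(\R)$\\
$\cT$ & translation bounded signed measures on $\R$\\
$\Sigma$ & either $\Omega$ or $\R$\\
$\cT_f(\Sigma)$ & nonnegative $\mu\in\cT$ on $\Sigma$ of locally finite energy\\
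$(\cdot,\cdot)_V$ & the inner product associated with $Q$
\end{longtable}

Measures and densities on $\Omega$ are extended to $\R$ by zero. A measure $\mu\ge0$ has \emph{locally finite energy} if $\iint_{K\times K}V(x-y)\,d\mu\,d\mu<\infty$ for all compact $K$. A property holds \emph{quasi-everywhere} (q.e.) on $\Sigma$ if it holds $\mu$-a.e.\ for every $\mu\in\cT_f(\Sigma)$. The constants $c,C>0$ do not depend on $n$ and may change from line to line.

We fix an even Schwartz function $\psi\ge0$ with $\int\psi=1$ such that $\widehat\psi$ is nonnegative and compactly supported, and we set $\psi_\tau(x)=\psi(x/\tau)/\tau$. Diagonal arguments rely on the metrizability of vague convergence of nonnegative measures.

\section{The potentials $U$ and $V$}\label{s:UV}

\begin{ass}\label{a:U}
$U\in C(\Omega)$, $\min U=0$, and $U(x)\to\infty$ as $x\to\infty$.
\end{ass}

\begin{ass}\label{a:V}
$V$ is even, continuous and non-increasing on $(0,\infty)$, $\int_\R V=1$, and $v(\xi)>0$ for all $\xi\in\R$. We set $V(0)=V(0+)\in(0,\infty]$.
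\end{ass}

These conditions follow from those in \cite{vM}; for the positivity of $v$ see \cite[Lem.~3.3]{vM}. Apart from the continuity of $V$ away from $0$, they are also weaker than those of the continuum theorem in \cite{GMPS}. For example, they allow Gaussians, and potentials which behave like $1/(|x|\log^2|x|)$ both at $0$ and at $\infty$.

Both papers write $Q(\nu)=\|T\nu\|_2^2$, where $T$ is the Fourier multiplier with symbol $\sqrt v$, and assume $\sqrt v\in W^{2,\infty}$. Under that assumption $1/\sqrt v\in W^{2,\infty}_\loc$, so $T\nu\in L^2$ forces $\widehat\nu\in L^2_\loc$, and the two definitions agree.

By monotonicity, $0\le|x|V(x)\le\frac12$ for $x\neq0$, and
\begin{equation}\label{tail}
 \int_{|y-x|\ge r}V(x-y)\,d|\nu|(y)\le2\|\nu\|\big(V(r)+g(r)\big)\qquad\text{for all }\nu\in\cT,\ x\in\R,\ r>0 .
\end{equation}

\section{Functional setting}\label{s:func}

\subsection{The energy of a measure}

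\begin{lem}\label{l:Q}
\begin{enumerate}
\item If $\nu_k\vto\nu$ and $\sup_k\|\nu_k\|<\infty$, then $Q(\nu)\le\liminf_kQ(\nu_k)$.
\item If $\sigma\ge0$ has compact support, then $Q(\sigma)=\iint V(x-y)\,d\sigma\,d\sigma$ in $[0,\infty]$.
\end{enumerate}
\end{lem}

\begin{proof}
$Q(\nu)$ is the supremum of $2\int\varphi\,d\nu-\frac1{2\pi}\int|\widehat\varphi|^2/v$ over real $\varphi$ with $\widehat\varphi\in C_c^\infty$. This gives (i).

For (ii), we have
\[
 \iint(V*\psi_\tau)(x-y)\,d\sigma\,d\sigma=\frac1{2\pi}\int v(\xi)\widehat\psi(\tau\xi)|\widehat\sigma(\xi)|^2\,d\xi\to Q(\sigma)\quad\text{as }\tau\to0 .
\]
Fatou's lemma gives $\iint V\,d\sigma\,d\sigma\le Q(\sigma)$. The same display gives equality if $V*\sigma$ is bounded and continuous.

Now let $\iint V\,d\sigma\,d\sigma<\infty$ and $W_k=[V-k]^+$. Then $W_k*\sigma\to0$ $\sigma$-a.e. By Egorov's theorem there are compact sets $K_j$ with $\sigma(K_j^c)\to0$ on each of which this convergence is uniform. Let $\sigma_j=\sigma|_{K_j}$. Comparing any $x$ with the nearest points of $K_j$ on its left and right, we get from the monotonicity of $V$ that $\sup_\R W_k*\sigma_j\le2\sup_{K_j}W_k*\sigma$. Thus $V*\sigma_j$ is the uniform limit of the bounded continuous functions $\min\{V,k\}*\sigma_j$. Hence $Q(\sigma)\le\liminf_jQ(\sigma_j)\le\iint V\,d\sigma\,d\sigma$.
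\end{proof}

By polarization, $(\sigma,\sigma')_V=\iint V(x-y)\,d\sigma\,d\sigma'$, with absolute convergence, whenever $|\sigma|$ and $|\sigma'|$ have compact support and finite energy. Together with \eqref{tail}, this shows that $V*\mu\in L^1_\loc(\mu')$ for all $\mu,\mu'\in\cT_f(\R)$.

\subsection{Localization}

Fix a smooth even function $\vartheta$ which is non-increasing on $\Omega$, equals $\pi/2$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $R\ge1$ set
\[
 \vartheta_R(x)=\vartheta(x/R),\qquad\zeta_R=\sin\vartheta_R,\qquad\chi_R=1-\cos\vartheta_R .
\]
Both cut-off functions $\zeta_R$ and $\chi_R$ increase to $1$ as $R\to\infty$. For $\nu\in\cT$ we define
\[
 Z_R(\nu)=\iint K_R\,d\nu\,d\nu,\qquad K_R(x,y)=V(x-y)\big[1-\cos(\vartheta_R(x)-\vartheta_R(y))\big],
\]
with $K_R(x,x)=0$. The kernel $K_R$ vanishes if $|x|,|y|\ge2R$, and $0\le K_R\le CV(x-y)\min\{1,|x-y|^2/R^2\}$. Off the diagonal,
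\begin{equation}\label{ims}
 V(x-y)\big[1-\cos\vartheta_R(x)\cos\vartheta_R(y)\big]=V(x-y)\zeta_R(x)\zeta_R(y)+K_R(x,y).
\end{equation}

\begin{lem}\label{l:loc}
Let $\nu\in\cT$.
\begin{enumerate}
\item If $Q(\nu)<\infty$, then $\limsup_{R\to\infty}Q(\zeta_R\nu)\le Q(\nu)$.
\item $Q(\nu)\le\limsup_{R\to\infty}\big[Q(\zeta_R\nu)+Z_R(\nu)\big]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h=\psi*\nu\in L^\infty$, and set
\[
 N(R)=\sup_{R'\ge R}\frac R{R'}\int_{-R'}^{R'}h^2<\infty .
\]
We first show that there is a non-increasing function $\eta$, independent of $\nu$, with $\eta(R)\to0$ as $R\to\infty$ and
\begin{equation}\label{Z}
 |Z_R(\nu)|\le\eta(R)\big(\|\nu\|^2+N(R)\big).
\end{equation}

\emph{Step 1: replacing $\nu$ by $h$.} Let $O_R$ be the sum over $(i,j)\in\mathbb Z^2$ of the oscillation of $K_R$ on $[i-1,i+2]\times[j-1,j+2]$. For each $k=|i-j|$, at most $CR$ of these squares contribute. If $k\le3$, then $K_R\le C/R^2$ on the square. If $k\ge4$, the oscillation is at most
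\[
 C\big(V(k-3)-V(k+3)\big)\min\Big\{1,\frac{k^2}{R^2}\Big\}+\frac CRV(k-3)\min\Big\{1,\frac kR\Big\}.
\]
We have $\min\{R,k^2/R\}\le k$, and both $\sum_kk\,(V(k-3)-V(k+3))$ and $\sum_kV(k-3)$ are finite. Hence $O_R\to0$ by dominated convergence. Splitting a shift $(s,s')$ into steps of length at most $1$, we get
\[
 \iint|K_R(x+s,y+s')-K_R(x,y)|\,d|\nu|\,d|\nu|\le C(1+|s|+|s'|)\,O_R\|\nu\|^2 .
\]
Integration against $\psi(s)\psi(s')$ gives $|Z_R(h)-Z_R(\nu)|\le CO_R\|\nu\|^2$.

\emph{Step 2: the bound on $Z_R(h)$.} By Young's inequality, the region $|x|,|y|\le4R$ contributes at most $CN(R)\int V(z)\min\{1,z^2/R^2\}\,dz$. Up to symmetry, the rest consists of the regions $|x|\le2R$, $2^jR<|y|\le2^{j+1}R$ with $j\ge2$. The Cauchy--Schwarz inequality gives $\int_{|y|\le2^{j+1}R}|h|\le C2^j\sqrt{RN(R)}$. So these regions contribute at most
\[
 CN(R)\sum_{j\ge2}2^jR\,V(2^{j-1}R)\le C'N(R)g(R).
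\]
This proves \eqref{Z}.

\emph{Step 3: proof of (i).} If $Q(\nu)<\infty$, then $h$ and $\nu_\tau=\psi_\tau*\nu$ belong to $L^2$. By \eqref{ims},
\[
 Q(\nu)\ge Q(\nu_\tau)=Q(\zeta_R\nu_\tau)+Q(\nu_\tau\cos\vartheta_R)+Z_R(\nu_\tau).
\]
Since $\|\nu_\tau\|\le\|\nu\|$ and $\|\psi*\nu_\tau\|_2\le\|h\|_2$, the bound \eqref{Z} yields $Q(\zeta_R\nu_\tau)\le Q(\nu)+\eta(R)(\|\nu\|^2+\|h\|_2^2)$. Let $\tau\to0$, using Lemma~\ref{l:Q}(i), and then let $R\to\infty$.

\emph{Step 4: proof of (ii).} We may assume that $Q(\zeta_R\nu)+Z_R(\nu)\le C$ for large $R$. In this step constants depend on $\nu$. We have $|\psi*(\zeta_R\nu)-\zeta_Rh|\le C/R$ and $\widehat\psi^{\,2}\le Cv$. Hence, for large $R$,
\[
 \int_{-R}^Rh^2\le CQ(\zeta_R\nu)+C\le C'+C'\eta(R)N(R).
\]
Apply this at every $R'\ge R$. Since $\eta(R')\le\eta(R)$ and $N(R')/R'\le N(R)/R$, we obtain
\[
 N(R)\le C'+C'\eta(R)N(R).
\]
As $N(R)$ is finite, $N(R)\le2C'$ for large $R$. Then $Z_R(\nu)\to0$ by \eqref{Z}, and (ii) follows from Lemma~\ref{l:Q}(i).
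\end{proof}

\subsection{Ground states}\label{s:ground}

Let $b\in\R$. We call $\mu'\in\cT_f(\Sigma)$ a \emph{modification} of $\mu\in\cT_f(\Sigma)$ if $\mu'-\mu$ has compact support. The resulting change of the formal energy $\frac12Q(\mu)-b\mu(\Sigma)$ is
\[
 D_b(\mu',\mu)=\frac12Q(\mu'-\mu)+\int(V*\mu-b)\,d(\mu'-\mu).
\]
We define the \emph{excess} $\Exc_b(\mu)=-\inf_{\mu'}D_b(\mu',\mu)\in[0,\infty]$, where $\mu'$ runs over all modifications. We call $\mu$ a \emph{ground state} at level $b$ if $\Exc_b(\mu)=0$. This is equivalent to
\begin{equation}\label{EL}
 V*\mu\ge b\quad\text{q.e.\ on }\Sigma,\qquad V*\mu=b\quad\mu\text{-a.e.}
\end{equation}
Indeed, \eqref{EL} implies $D_b\ge0$. For the converse, take $\mu'=\mu+\tau\sigma|_K$ and $\mu'=\mu-\tau\mu|_K$ with $\sigma\in\cT_f(\Sigma)$ and $K$ compact, and let $\tau\downarrow0$.

\begin{lem}\label{l:exc}
Let $\mu,\mu_0\in\cT_f(\Sigma)$ and $\nu=\mu-\mu_0$. Then
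\begin{equation}\label{split}
 \Exc_b(\mu)\ge\frac12\big[Q(\zeta_R\nu)+Z_R(\nu)\big]+\int\chi_R\,(V*\mu_0-b)\,d\nu\qquad\text{for all }R\ge1 .
\end{equation}
If $\mu_0$ is a ground state at level $b$, then
\begin{equation}\label{exc}
 \Exc_b(\mu)\ge\frac12Q(\mu-\mu_0)+\int(V*\mu_0-b)\,d\mu .
\end{equation}
In particular, there is at most one ground state at each level.
\end{lem}

\begin{proof}
The measure $\mu'=(1-\chi_R)\mu+\chi_R\mu_0$ is a modification of $\mu$, and
\[
 -D_b(\mu',\mu)=\frac12\iint V(x-y)\big[\chi_R(x)+\chi_R(y)-\chi_R(x)\chi_R(y)\big]\,d\nu\,d\nu+\int\chi_R\,(V*\mu_0-b)\,d\nu .
\]
The bracket equals $1-\cos\vartheta_R(x)\cos\vartheta_R(y)$, so \eqref{split} follows from \eqref{ims}. If $\mu_0$ satisfies \eqref{EL}, the last term in \eqref{split} equals $\int\chi_R(V*\mu_0-b)\,d\mu$, which increases to $\int(V*\mu_0-b)\,d\mu$. Lemma~\ref{l:loc}(ii) then gives \eqref{exc}. Finally, $Q(\nu)=0$ implies $\nu=0$.
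\end{proof}

On $\R$, the ground state at level $b$ is the constant density $b^+$. On $\Omega$, a ground state at level $1$ is the same as a solution $m_*$ of \eqref{obst}. Its existence is shown in Section~\ref{s:cp}, and the ground state at level $b$ is then $b^+m_*$.

We also note that
\begin{equation}\label{lfe}
 0\le\mu\in\cT,\quad\mu_0\in\cT_f(\R),\quad Q(\mu-\mu_0)<\infty\quad\Longrightarrow\quad\mu\in\cT_f(\R).
\end{equation}
Indeed, $Q(\zeta_R\mu)<\infty$ for large $R$ by Lemma~\ref{l:loc}(i), and Lemma~\ref{l:Q}(ii) applies. Since $\Lambda\ge0$ q.e.\ on $\Omega$, this shows that \eqref{G} is well defined.

\section{Estimates for the particle system}\label{s:disc}

A \emph{configuration} is a measure $\mu=\e\sum_i\delta_{y_i}$ with finitely many distinct points $y_i\in\Omega$. It is \emph{admissible} if it has $n+1$ points, one of which is $0$; we call that point \emph{pinned}. We set
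\[
 I(\mu)=\e^2\sum_{j<i}V(y_i-y_j),\qquad H_n(\mu)=I(\mu)+\int U_\gamma\,d\mu .
\]
Then $H_n(\mu_n)=\gamma E_n(\bx)$ for $\mu_n$ as in \eqref{nun}. We write $G_n(\mu_n)$ for $G_n(\nu_n)$.

Two elementary facts are used repeatedly. First, suppose we add to $\mu$ particles of total mass $a$, drawn independently from a probability density $\pi$. Then the expected increase of $H_n$ is at most
\begin{equation}\label{add}
 a\int V*\pi\,d\mu+a\int U_\gamma\pi+\frac{a^2}2\|\pi\|_2^2 .
\end{equation}
Second, suppose that translates $\sigma_n$ of configurations have supports in a fixed compact set and $\sigma_n\vto\sigma$. Then
\begin{equation}\label{lsc}
 \liminf_{n\to\infty}2I(\sigma_n)\ge Q(\sigma).
\end{equation}
This follows from $2I(\sigma_n)\ge\iint\min\{V,k\}\,d\sigma_n\,d\sigma_n-k\e\sigma_n(\R)$ and Lemma~\ref{l:Q}(ii).

\subsection{A priori bounds}

\begin{lem}\label{l:bd}
Let $\mu_n$ be admissible with $\sup_nG_n(\mu_n)<\infty$. Then $\sup_n\|\mu_n\|<\infty$. Moreover, $\mu_n(\cdot+t_n)\vto0$ whenever $t_n/\gamma\to\infty$.
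\end{lem}

\begin{proof}
Fix $r>0$ with $V(r)>0$, and let $J\subset\Omega$ be an interval of length $r$. Let $a\le\gamma$ be the mass of the unpinned particles in $J$. Remove these particles, and insert them again uniformly at random in $[0,\gamma]$. By \eqref{add}, the insertion costs at most $Ca$ on average. The resulting configuration is admissible, so
\[
 \tfrac12V(r)\,a(a-\e)+a\inf_JU_\gamma\le G_n(\mu_n)+Ca .
\]
Both statements follow.
\end{proof}

\begin{lem}\label{l:bulk}
\begin{enumerate}
\item Let $\omega_n$ be configurations with $\sup_n\|\omega_n\|<\infty$ and $\gamma_\leftarrow\omega_n\vto\rho$. Then $\rho\in L^\infty$ and $\liminf_n2I(\omega_n)/\gamma\ge\int\rho^2$.
\item Let $\mu_n$ be admissible with $\sup_nG_n(\mu_n)<\infty$. Then $H_n(\mu_n)\le C\gamma$, and $\gamma_\leftarrow\mu_n\to\rho_*$ narrowly.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L\ge1$, let $\sigma\ge0$ be supported in $[0,L]$, and let $J=[-\sqrt L,L+\sqrt L]$. By the Cauchy--Schwarz inequality,
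\[
 \big(1-2g(\sqrt L)\big)\sigma(\R)\le\int V*1_J\,d\sigma\le\sqrt{Q(\sigma)|J|}.
\]
Thus $Q(\sigma)\ge\iota_L\sigma(\R)^2/L$, where $\iota_L\to1$ as $L\to\infty$. Split $\Omega$ into blocks of length $L$. By \eqref{lsc} and compactness, the restriction $\sigma$ of $\omega_n$ to a block satisfies $2I(\sigma)\ge\iota_L\sigma(\R)^2/L-o(1)$ as $n\to\infty$, uniformly over the blocks.

Let $\bar\rho_n(x)$ be the mean density of $\omega_n$ on the block which contains $\gamma x$. Then $\bar\rho_n\to\rho$ weakly-$*$ in $L^\infty$. Dropping the interactions between blocks, we get $2I(\omega_n)/\gamma\ge\iota_L\int_0^X\bar\rho_n^2-o(1)$ for every $X>0$. Letting $n\to\infty$ and then $X,L\to\infty$ proves (i).

For (ii), apply \eqref{add} with $\mu=\e\delta_0$, $a=\gamma$ and $\pi=\tilde\rho_*/\gamma$. This gives $\inf E_n\le E(\rho_*)+o(1)$, and so $H_n(\mu_n)/\gamma\le E(\rho_*)+o(1)$. Since $U$ is coercive, $\gamma_\leftarrow\mu_n$ is tight. By Lemma~\ref{l:bd} and (i), every limit point is a probability density $\rho$ with $E(\rho)\le E(\rho_*)$. Hence $\rho=\rho_*$.
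\end{proof}

\subsection{Local modification of a configuration}

The next lemma is the link between the discrete and the continuum problem. It applies in two situations:
\[
 t_n=0,\ \ x=0,\ \ \Sigma=\Omega;\qquad\text{or}\qquad t_n\to\infty,\ \ t_n/\gamma\to x<\infty,\ \ \Sigma=\R .
\]
It may also be used along subsequences.

\begin{lem}\label{l:surg}
Let $\mu_n$ be admissible with $\sup_nG_n(\mu_n)<\infty$ and $\mu_n(\cdot+t_n)\vto\mu$. Let $b=C_U-U(x)$. Then $\mu\in\cT_f(\Sigma)$, and for every modification $\mu'$ of $\mu$ there are admissible $\mu_n'$ with $\mu_n'(\cdot+t_n)\vto\mu'$ and
\[
 \limsup_{n\to\infty}\big[H_n(\mu_n')-H_n(\mu_n)\big]\le D_b(\mu',\mu).
\]
Consequently,
\begin{equation}\label{key}
 \Exc_b(\mu)\le\liminf_{n\to\infty}G_n(\mu_n).
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{l:bd}, $\mu\in\cT$. Take $R>0$ with $\mu(\{\pm R\})=0$, and set $\alpha=\mu|_{[-R,R]}$ and $\omega=\mu-\alpha$. Let $\sigma\ge0$ be a continuous density with compact support in the interior of $\Sigma\cap[-R,R]$, and let $a=(\sigma-\alpha)(\R)$.

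\emph{Step 1: the change inside the window.} In this step we translate all configurations by $-t_n$. Let $\alpha_n$ consist of the unpinned particles of $\mu_n$ in $[-R,R]$, and let $\omega_n=\mu_n-\alpha_n$. Then $\alpha_n\vto\alpha$ and $\omega_n\vto\omega$.

Let $\sigma_n$ be the configuration whose $i$-th point is the first $y$ with $\int_{-\infty}^y\sigma=i\e$, for $1\le i\le\sigma(\R)/\e$. Then $\sigma_n\vto\sigma$, and the points of $\sigma_n$ are at least $\e/\|\sigma\|_\infty$ apart. Hence the part $[V-k]^+$ of $V$ contributes at most $C\int[V-k]^+$ to $I(\sigma_n)$. It follows that $2I(\sigma_n)\to Q(\sigma)$.

The supports of $\omega_n$ and $\sigma$ stay a positive distance apart. So, by \eqref{tail}, $V*\omega_n\to V*\omega$ uniformly on $\supp\sigma$. For the terms which involve $\alpha_n$ we use \eqref{lsc} and the lower semicontinuity of $V$. For $\hat\mu_n=\omega_n+\sigma_n$ we obtain
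\begin{equation}\label{step1}
 \limsup_{n\to\infty}\big[H_n(\hat\mu_n)-H_n(\mu_n)\big]\le\Phi(\sigma)-\Phi(\alpha)+aU(x),\qquad
 \Phi(\sigma):=\frac12Q(\sigma)+\int V*\omega\,d\sigma .
\end{equation}
At this point $\Phi(\alpha)=\infty$ is not yet excluded.

\emph{Step 2: restoring the number of particles.} We return to the original coordinates. The configuration $\hat\mu_n$ has $n+1+k_n$ points, where $\e k_n\to a$. Let $W_n=\{0\}\cup[t_n-\sqrt\gamma,t_n+\sqrt\gamma]$. We construct an admissible $\mu_n'$ which equals $\hat\mu_n$ on $W_n$ and satisfies
\begin{equation}\label{step2}
 H_n(\mu_n')\le H_n(\hat\mu_n)-aC_U+o(1).
\end{equation}
We use that $\int(\rho_*^2+U\rho_*)=C_U$. Let $\bar\mu_n$ be the restriction of $\hat\mu_n$ to the complement of $W_n$. For large $n$ it is also a restriction of $\mu_n$. By Lemmas~\ref{l:bd} and~\ref{l:bulk}(ii), both $\gamma_\leftarrow\hat\mu_n$ and $\gamma_\leftarrow\bar\mu_n$ converge narrowly to $\rho_*$.

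If $k_n\ge0$, remove a uniformly random subset of $k_n$ points of $\bar\mu_n$. Each point is removed with probability $p=\e k_n/\bar\mu_n(\R)$, and $p\gamma\to a$. Each pair survives with probability at most $(1-p)^2$. Since $V\ge0$, the expected change of $H_n$ is at most
\[
 -p\bigg(2I(\bar\mu_n)+\int U_\gamma\,d\bar\mu_n\bigg)+p^2I(\bar\mu_n).
\]
By Lemma~\ref{l:bulk}, this is at most $-aC_U+o(1)$.

If $k_n<0$, add $|k_n|$ independent points whose density is proportional to the restriction of $\tilde\rho_*$ to $W_n^c$. The mass of this restriction is $\gamma(1+o(1))$. By \eqref{add}, the expected cost is at most
\[
 \frac{|a|+o(1)}\gamma\bigg(\int V*\tilde\rho_*\,d\hat\mu_n+\int U_\gamma\tilde\rho_*\bigg)+\frac C\gamma=|a|C_U+o(1).
\]
Here we used that $(V*\tilde\rho_*)(\gamma\,\cdot)$ is bounded and converges to $\rho_*$ uniformly on $[\tau,\infty)$ for every $\tau>0$. In both cases some realization satisfies \eqref{step2}.

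\emph{Step 3: conclusion.} By \eqref{step1} and \eqref{step2}, we have $\mu_n'(\cdot+t_n)\vto\omega+\sigma$ and
\begin{equation}\label{step3}
 \limsup_{n\to\infty}\big[H_n(\mu_n')-H_n(\mu_n)\big]\le\Phi(\sigma)-\Phi(\alpha)-b\,(\sigma-\alpha)(\R).
\end{equation}
The left-hand side is at least $-\sup_nG_n(\mu_n)$. Taking $\sigma=0$ shows that $\Phi(\alpha)<\infty$. Since $R$ can be arbitrarily large, $\mu\in\cT_f(\Sigma)$.

Given a modification $\mu'$, take $R$ such that $\supp(\mu'-\mu)\subset(-R,R)$, and let $\alpha'=\mu'|_{[-R,R]}$. Restrict $\alpha'$ to a compact subinterval of $(-R,R)$, and convolve it with a smooth probability density supported in $[\tau,2\tau]$. Neither operation increases $Q$, and $V*\omega$ is nonnegative and continuous in $(-R,R)$. In this way we find densities $\sigma^k$ as above with $\sigma^k\vto\alpha'$ and $\limsup_k\Phi(\sigma^k)\le\Phi(\alpha')$. By a diagonal argument, \eqref{step3} holds with $\alpha'$ in place of $\sigma$. Its right-hand side then equals $D_b(\mu',\mu)$.

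Finally, \eqref{key} follows from $G_n(\mu_n')\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{t}}\label{s:pf}

For $\nu_n\in\cA_n$ and $\nu\in\cA$ we write $\mu_n=\nu_n+\tilde\rho_*$ and $\mu=\nu+\rho_0\cL$. Since $\tilde\rho_*\vto\rho_0\cL$, the convergences $\nu_n\vto\nu$ and $\mu_n\vto\mu$ are equivalent. Let $b=C_U-U(0)$, so that $b^+=\rho_0$.

\subsection{Compactness and existence of the profile}\label{s:cp}

Part (i) follows directly from Lemma~\ref{l:bd}.

Let $\mu_n^*$ be admissible with $G_n(\mu_n^*)\to0$. By \eqref{key}, every vague limit point of $\mu_n^*$ is a ground state on $\Omega$ at level $b$. The particular choice $U(x)=x/2$ gives $b=1$, which proves that $m_*$ exists. It is unique by Lemma~\ref{l:exc}. For general $U$ we conclude that
\begin{equation}\label{minconv}
 \mu_n^*\vto\mu_*:=\rho_0m_*.
\end{equation}
Note that $\Lambda=V*\mu_*-b$ and $\nu-\nu_*=\mu-\mu_*$.

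\subsection{Liminf inequality}

Let $\nu_n\vto\nu$. We may pass to a subsequence along which $G_n(\nu_n)$ converges to its liminf, and we may assume that this value is finite. By Lemma~\ref{l:surg} and by \eqref{exc} with $\mu_0=\mu_*$,
\[
 \lim_{n\to\infty}G_n(\nu_n)\ge\Exc_b(\mu)\ge G(\nu).
\]

\subsection{Limsup inequality}

Let $G(\nu)<\infty$. By \eqref{lfe}, $\mu\in\cT_f(\Omega)$. So $\mu^R=\zeta_R\mu+(1-\zeta_R)\mu_*$ is a modification of $\mu_*$, and $\mu^R\vto\mu$ as $R\to\infty$. Lemma~\ref{l:surg}, applied to the sequence in \eqref{minconv}, gives admissible $\mu_n^R\vto\mu^R$ with
\[
 \limsup_{n\to\infty}G_n(\mu_n^R)\le D_b(\mu^R,\mu_*)=\frac12Q\big(\zeta_R(\nu-\nu_*)\big)+\int\zeta_R\Lambda\,d\mu .
\]
By Lemma~\ref{l:loc}(i), the limsup of the right-hand side as $R\to\infty$ is at most $G(\nu)$. A diagonal argument gives the recovery sequence.

If $G(\nu)=\infty$, any approximating sequence will do. One is obtained in the same way, after mollifying $\zeta_R\mu$ to the right. This proves (ii).

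\subsection{Identification of the limit}

Let $M_1<\infty$. Then $g$ is integrable and monotone on $\Omega$, so $\int_\Omega g\,d|\nu|\le C\|\nu\|$. If $\rho_0=0$, then $\nu_*=0$ and $\Lambda=U(0)-C_U\ge0$, and (iii) is immediate. So let $\rho_0=b>0$.

On $\Omega$ we have $V*\cL=1-g$. Apply \eqref{split} with $\mu=\mu_*$ and $\mu_0=\rho_0\cL$. This gives
\[
 Q(\zeta_R\nu_*)+Z_R(\nu_*)\le2\rho_0\int\chi_Rg\,d\nu_*\le C ,
\]
and so $Q(\nu_*)<\infty$ by Lemma~\ref{l:loc}(ii). Thus $F(\nu)=G(\nu)=\infty$ if $Q(\nu)=\infty$.

Now let $Q(\nu)<\infty$ and $\sigma=\nu-\nu_*$. By \eqref{lfe}, $\mu\in\cT_f(\Omega)$. By Lemma~\ref{l:loc}(i), $\zeta_R\sigma\to\sigma$ and $\zeta_R\nu_*\to\nu_*$ weakly for $(\cdot,\cdot)_V$. Since $V*\nu_*=\Lambda+\rho_0g$ on $\Omega$ and $\Lambda=0$ $\mu_*$-a.e.,
\[
 (\nu_*,\zeta_R\sigma)_V=\lim_{R'\to\infty}(\zeta_{R'}\nu_*,\zeta_R\sigma)_V=\int\zeta_R\,(V*\nu_*)\,d\sigma=\int\zeta_R\Lambda\,d\mu+\rho_0\int\zeta_Rg\,d\sigma .
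\]
Letting $R\to\infty$, we obtain
\[
 F(\nu)-F(\nu_*)=\frac12Q(\sigma)+(\nu_*,\sigma)_V-\rho_0\int g\,d\sigma=G(\nu)\ge0 .
\]
This proves (iii). \qed

\subsection{Proof of Corollary~\ref{c}}

By \eqref{minconv}, $\nu_n\vto\nu_*$. This gives the claim uniformly for $t$ in bounded sets, and the integral vanishes if $t$ is sufficiently negative.

Let $t_n\to\infty$. If $t_n/\gamma\to x<\infty$, then by \eqref{key} every limit point of $\mu_n(\cdot+t_n)$ is a ground state on $\R$ at level $C_U-U(x)$. By uniqueness,
\begin{equation}\label{interior}
 \mu_n(\cdot+t_n)\vto\rho_*(x)\,dy .
\end{equation}
If $t_n/\gamma\to\infty$, we use Lemma~\ref{l:bd} instead. In both cases $\nu_n(\cdot+t_n)\vto0$. Passing to subsequences, this holds for all $t_n\to\infty$.

It remains to see that $\int\varphi(y-t)\,d\nu_*(y)\to0$ as $t\to\infty$. Given $t_k\to\infty$, choose $n_k\uparrow\infty$ with $|\int\varphi(y-t_k)\,d(\nu_{n_k}-\nu_*)|\le1/k$, and apply the previous paragraph along $n_k$. \qed

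\section{Proof of Theorem~\ref{t2}}\label{s:cvx}

In this section $V$ is convex on $(0,\infty)$.

\subsection{The profile}

Let $w=V*m_*$. By \eqref{obst} and lower semicontinuity, $w\le1$ on $\supp m_*$. On the closure of a bounded gap of the support, $w$ is convex. On an unbounded gap, $w$ does not increase with the distance to the support. Hence $w\le1$ on $\R$, and so $w=1$ a.e.\ on $\Omega$.

On $(-\infty,0)$ the function $w$ is non-decreasing, and $w(-\infty)=0$ by \eqref{tail}. Therefore $w'=\check u$ in the sense of distributions, where $u$ is a probability measure on $\Omega$ and the check denotes reflection.

Consider the distribution $z=(u*m_*)'$, which is supported in $\Omega$. Since $V*z=u*\check u$ is even, $V*(z-\check z)=0$. Wiener's Tauberian theorem \cite[Ch.~9]{Rudin} states that if $h\in L^\infty$, $V*h=0$ and $\widehat V$ has no zeros, then $h=0$. Applying it to the mollifications of $z-\check z$, we get $z=\check z$. Thus $z$ is supported in $\{0\}$, and the measure $u*m_*$ has the form $a\cL+a'\delta_0$. As $z=a\delta_0+a'\delta_0'$ is even, $a'=0$. Then $aV=u*\check u$, and comparing masses gives $a=1$. We have shown that
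\begin{equation}\label{WH}
 V=u*\check u,\qquad u*m_*=\cL .
\end{equation}

The Laplace transform $\Psi(s)=\int e^{-sx}\,du(x)$ is continuous on $\{\operatorname{Re}s\ge0\}$, and $|\Psi|\le1$. By \eqref{WH},
\[
 |\Psi(i\xi)|^2=v(\xi),\qquad\Psi(s)\int e^{-sy}\,dm_*(y)=\frac1s\quad(\operatorname{Re}s>0).
\]
So $\Psi$ has no zeros, and $\Psi(s)\ge c/s$ for real $s\ge1$. The function $-\log|\Psi|$ is nonnegative, harmonic and continuous up to the boundary. By the Herglotz representation, it is the Poisson integral of its boundary values plus a nonnegative multiple of $\operatorname{Re}s$. The lower bound on $\Psi$ shows that this multiple is zero. Hence
\[
 \log\Psi(s)=\frac1\pi\int_0^\infty\frac{s\log v(\xi)}{s^2+\xi^2}\,d\xi\qquad(s>0),
\]
which gives the formula for $m_*$. Dividing by $-s$ and letting $s\downarrow0$, we find by monotone convergence that
\[
 \ell=\int x\,du(x)=\int_{-\infty}^0w=\int_\Omega g\,dm_* .
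\]
Thus $M_1<\infty$ implies $\ell<\infty$. Conversely, $M_1\le2\ell$ by \eqref{WH}.

Let $M_1<\infty$. Theorem~\ref{t}(iii) at $\nu=0$ gives $-\min F=G(0)=\frac12Q(\nu_*)$, because $\rho_0\Lambda=0$ a.e.\ on $\Omega$. Comparing this with $\min F=\frac12Q(\nu_*)-\rho_0\int g\,d\nu_*$, we obtain
\begin{equation}\label{minF}
 \min F=-\frac{\rho_0}2\int g\,d\nu_*=-\frac{\rho_0^2}2\Big(\ell-\frac{M_1}2\Big).
\end{equation}
This proves (i).

\subsection{The lattice energy}

From now on $M_1<\infty$ and $U$ is locally of bounded variation. Let $\kappa$ be the nonnegative measure $V''$ on $(0,\infty)$, and let $J_r(t)=(t-r/2,t+r/2]$. Then $V(x)=\int[r-|x|]^+\,d\kappa(r)$, which gives
\begin{gather*}
 \int r^2\,d\kappa=1,\qquad\int r^3\,d\kappa=3M_1,\qquad g(y)=\frac12\int\big([r-y]^+\big)^2\,d\kappa\quad(y\ge0),\\
 v=\int\big|\widehat{1_{J_r(0)}}\big|^2\,d\kappa,\qquad d_n\le\int r\min\{r,\e\}\,d\kappa\le2d_n .
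\end{gather*}
Note also that $\e\le Cd_n$ and $d_n\to0$.

Let $\phi(s)=\e\sum_{k\ge1}[s-k\e]^+$. This is the convex, piecewise affine interpolation of the values $\e^2\binom k2$ at $s=k\e$. The set of $t$ for which $J_r(t)$ contains two given points $y_i,y_j$ has length $[r-|y_i-y_j|]^+$. Therefore, for every configuration $\mu$ and every $\rho\ge0$,
\begin{equation}\label{rep}
 I(\mu)=\iint\phi\big(\mu(J_r(t))\big)\,dt\,d\kappa(r),\qquad e_n(\rho)=\int\phi(r\rho)\,d\kappa(r).
\end{equation}
In particular, $e_n$ is convex. For $s>0$ we have
\[
 \tfrac38s\min\{s,\e\}\le\tfrac12s^2-\phi(s)\le\tfrac12s\min\{s,\e\},\qquad s-\min\{s,\e\}\le\phi'(s\pm)\le s .
\]
It follows that
\begin{gather}
 \tfrac38\rho\min\{\rho,1\}\,d_n\le\tfrac12\rho^2-e_n(\rho)\le\rho\max\{\rho,1\}\,d_n,\label{e1}\\
 \rho-2\max\{\rho,1\}\,d_n\le e_n'(\rho\pm)\le\rho .\label{e2}
\end{gather}

Let $e_n^*(b)=\sup_{\rho\ge0}(b\rho-e_n(\rho))$. For $b<0$ the only maximizer is $\rho=0$. By \eqref{e2}, for large $n$ and for $b$ in a bounded set, every maximizer satisfies $b^+\le\rho\le b^++Cd_n$.

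Let $\lambda_n$ maximize the concave function $\lambda\mapsto\lambda-\int_\Omega e_n^*(\lambda-U)$. The signs of its one-sided derivatives at $\lambda_n$ show that a suitable convex combination $\rho_n(x)$ of the smallest and the largest maximizer for $b=\lambda_n-U(x)$ satisfies $\int\rho_n=1$. Then $\rho_n$ attains $\cE_n$, and
\begin{equation}\label{dual}
 \cE_n=\lambda_n-\int_\Omega e_n^*(\lambda_n-U).
\end{equation}
The bounds on the maximizers give $\lambda_n\le C_U$, $\lambda_n\to C_U$ and $\|\rho_n-\rho_*\|_\infty\to0$. We fix $L$ such that $U>C_U$ on $[L,\infty)$; then $\supp\rho_n\subset[0,L]$. Applying \eqref{e1} to $\rho_*$ and to $\rho_n$, we obtain
\begin{equation}\label{Delta}
 c\,\gamma d_n\le\Delta_n\le C\gamma d_n .
\end{equation}

\subsection{Upper bound on the minimal energy}

For $\theta\in(0,1)$, let $\mu_n^\theta$ be the admissible configuration with $y_0=0$ and $\int_0^{y_i}\tilde\rho_n=(i-\theta)\e$ for $1\le i\le n$. Then $\mu_n^\theta\vto\rho_0\cL$ for any choice of $\theta=\theta_n$.

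Take $\theta$ uniformly at random. The number of points $y_1,\dots,y_n$ in an interval $J$ has mean $\frac1\e\int_J\tilde\rho_n$, and it almost surely equals this number rounded up or down. Since $\phi$ is affine between multiples of $\e$, \eqref{rep} gives
\[
 \int_0^1H_n(\mu_n^\theta)\,d\theta=\iint\phi\bigg(\int_{J_r(t)}\tilde\rho_n\bigg)\,dt\,d\kappa+\int U_\gamma\tilde\rho_n+O(\e).
\]
The term $O(\e)$ accounts for the pinned particle. Hence
\[
 \gamma\cE_n-\int_0^1H_n(\mu_n^\theta)\,d\theta=\iint\bigg[\frac1r\int_{J_r(t)}\phi(r\tilde\rho_n)-\phi\bigg(\int_{J_r(t)}\tilde\rho_n\bigg)\bigg]\,dt\,d\kappa+O(\e).
\]
The integrand is nonnegative by Jensen's inequality. For $s=t+r/2\in(0,r)$ it converges to $\frac12\rho_0^2s(r-s)$. By Fatou's lemma, the liminf of the right-hand side is at least $\frac1{12}\rho_0^2\int r^3\,d\kappa=\frac14\rho_0^2M_1$.

Choose $\theta_n$ such that $H_n(\mu_n^{\theta_n})$ does not exceed its average. By Theorem~\ref{t}, $\liminf G_n(\mu_n^{\theta_n})\ge G(0)=-\min F$. Since $\gamma\inf E_n=H_n(\mu_n^{\theta_n})-G_n(\mu_n^{\theta_n})$, we conclude with \eqref{minF} that
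\begin{equation}\label{UB}
 \limsup_{n\to\infty}\gamma\big(\inf E_n-\cE_n\big)\le\min F-\tfrac14\rho_0^2M_1=-\tfrac12\ell\rho_0^2 .
\end{equation}

\subsection{Lower bound on the minimal energy}

\emph{Step 1: supporting lines.} For $b>0$, let $\varrho(b)>0$ be the smallest maximizer in $e_n^*(b)$. Write $b=(1-\theta)e_n'(\varrho(b)-)+\theta e_n'(\varrho(b)+)$ with $\theta\in[0,1]$, taking $\theta=0$ if the two derivatives agree. Set
\[
 P_r(b)=(1-\theta)\phi'(r\varrho(b)-)+\theta\phi'(r\varrho(b)+).
\]
For $b\le0$, set $\varrho(b)=P_r(b)=0$. Then $P_r$ is non-decreasing, $P_r(b)$ is a subgradient of $\phi$ at $r\varrho(b)$, and $\int rP_r(b)\,d\kappa=b^+$. For $t\in\R$ define
\[
 f(t)=\big[\lambda_n-U(t^+/\gamma)\big]^+,\qquad q(t)=\varrho(f(t)),\qquad p_r(t)=P_r(f(t)).
\]
These functions vanish for $t\ge\gamma L$ and are constant for $t\le0$. They satisfy
\begin{equation}\label{p}
 0\le p_r\le Cr,\qquad|p_r-rf|\le\e+Crd_n,\qquad\int r\,|p_r(t)-p_r(t')|\,d\kappa=|f(t)-f(t')| .
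\end{equation}
The last identity holds because every $P_r$ is monotone.

Let $\mu_n$ be admissible with $G_n(\mu_n)\to0$. For $t\ge-r/2$ set
\[
 \beta_r(t)=\phi\big(\mu_n(J_r(t))\big)-\phi(rq(t))-p_r(t)\big(\mu_n(J_r(t))-rq(t)\big)\ge0,
\]
and for $y\ge0$ set
\[
 \cR_r(y)=\int_{-r/2}^{r/2}\big(p_r(y+s)-p_r(y)\big)\,ds .
\]
We insert the definition of $\beta_r$ in \eqref{rep} and use the identities
\[
 \int\big(\phi(rq)-rqp_r\big)\,d\kappa=-e_n^*(f),\qquad
 \iint p_r(t)\,\mu_n(J_r(t))\,dt\,d\kappa=\int f\,d\mu_n+\iint\cR_r\,d\mu_n\,d\kappa .
\]
Since $f+U_\gamma\ge\lambda_n$ on $\Omega$ and $\mu_n(\Omega)=\gamma+\e$, it follows from \eqref{dual} that
\begin{multline}\label{LB}
 H_n(\mu_n)-\gamma\cE_n\ge\lambda_n\e+\int\frac r2\big(\phi(rq(0))-rq(0)p_r(0)\big)\,d\kappa\\
 +\int\!\!\int_{-r/2}^\infty\beta_r\,dt\,d\kappa+\iint\cR_r\,d\mu_n\,d\kappa .
\end{multline}

\emph{Step 2: the boundary terms.} For fixed $r$ and $t$ we have $q(t)\to\rho_0$ and $p_r(t)\to r\rho_0$. By dominated convergence, the second term in \eqref{LB} tends to $-\frac14\rho_0^2\int r^3\,d\kappa=-\frac34\rho_0^2M_1$. By \eqref{minconv}, for each $r$ and a.e.\ $t>-r/2$,
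\[
 \beta_r(t)\to\tfrac12\big(\mu_*(J_r(t))-r\rho_0\big)^2=\tfrac12\big(\nu_*(J_r(t))-\rho_0[r/2-t]^+\big)^2 .
\]
We expand the square and integrate. By Plancherel's theorem, $\iint\nu_*(J_r(t))^2\,dt\,d\kappa=Q(\nu_*)$. For the cross term we use $\int_{J_r(y)}[r/2-t]^+\,dt=\frac12([r-y]^+)^2$ for $y\ge0$. By Fatou's lemma, the liminf of the third term in \eqref{LB} is thus at least
\[
 \frac12Q(\nu_*)-\rho_0\int g\,d\nu_*+\frac{\rho_0^2}6\int r^3\,d\kappa=\min F+\frac12\rho_0^2M_1 .
\]
By \eqref{minF}, the first three terms in \eqref{LB} add up to at least $-\frac12\ell\rho_0^2+o(1)$.

\emph{Step 3: the remainder.} Apply Fatou's lemma to the difference quotients in the last identity of \eqref{p}. This shows that $p_r$ agrees a.e.\ with a function of bounded variation for $\kappa$-a.e.\ $r$, and that
\begin{equation}\label{BV}
 \int r\,|p_r'|\,d\kappa\le|f'|\quad\text{as measures on }\R .
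\end{equation}
By the same identity and the continuity of $f$, for $\kappa$-a.e.\ $r$ both one-sided essential limits of $p_r$ equal its value at each of the finitely many atoms of $\mu_n$. Writing $p_r(y+s)-p_r(y)$ as an integral of $p_r'$, we get
\begin{equation}\label{Rr}
 \int\cR_r\,d\mu_n=\int\bigg(\int_0^{r/2}\big[\mu_n((t-s,t))-\mu_n((t,t+s))\big]\,ds\bigg)\,dp_r'(t).
\end{equation}

Fix $B\ge1$, and let $A_n(t)=\sup_{0<s\le B/2}|\mu_n((t-s,t))-\mu_n((t,t+s))|$. This function is bounded by $CB$. By \eqref{interior}, $A_n(\gamma x)\to0$ for every $x>0$, since vague convergence to a constant density implies locally uniform convergence of the distribution functions. The measure $|U'|$ has no atoms. So \eqref{BV}, \eqref{Rr} and dominated convergence give
\[
 \int_{(0,B]}\bigg|\int\cR_r\,d\mu_n\bigg|\,d\kappa\le\frac12\int_{[0,L]}A_n(\gamma x)\,d|U'|(x)\to0 .
\]

For $r>B$, the inner integral in \eqref{Rr} is bounded by $Cr^2$. If $U$ is piecewise monotone, then $p_r$ has a bounded number of intervals of monotonicity. Hence $|p_r'|(\R)\le Cr$, and $|\int\cR_r\,d\mu_n|\le Cr^3$. For general $U$, we write $p_r=rf+O(rd_n)$ by \eqref{p}. By the same computation as in \eqref{Rr}, the part $rf$ contributes at most $Cr^3$. The other part contributes at most $Cr^2\gamma d_n$.

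Since $\int_{(B,\infty)}r^3\,d\kappa\to0$ as $B\to\infty$, the last term in \eqref{LB} is $o(1)$ for piecewise monotone $U$, and $o(1+\gamma d_n)$ in general. Together with Step 2 and \eqref{UB}, this proves (ii).

\subsection{The threshold}

We have
\[
 \gamma\big(E(\rho_*)-E^\gamma(\rho_*)\big)=\frac14\int_\R V(z)\int_\R\big(\tilde\rho_*(y+z)-\tilde\rho_*(y)\big)^2\,dy\,dz .
\]
The function $\rho_*$ has bounded variation and is uniformly continuous on $\Omega$. So the inner integral is at most $C|z|$, and it converges to $\rho_0^2|z|$, which is the contribution of the jump at $0$. The right-hand side therefore tends to $\frac14\rho_0^2M_1$. With (ii), \eqref{minF} and \eqref{Delta}, we obtain
\[
 \inf F_n=\min F-\Delta_n+o(1)+o(\Delta_n),
\]
where $o(\Delta_n)$ is absent if $U$ is piecewise monotone.

Now $F_n=G_n+\inf F_n$, and $G_n$ $\Gamma$-converges to $\overline F-\min F$. Hence $F_n+\Delta_n$ $\Gamma$-converges to $\overline F$ if $U$ is piecewise monotone or if $\Delta_n$ is bounded. Likewise, $F_n$ $\Gamma$-converges to $\overline F$ if and only if $\inf F_n\to\min F$, that is, if and only if $\Delta_n\to0$. By \eqref{Delta}, this is \eqref{sharp}. \qed

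\end{document}
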